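# Short proofs of Kribs's theorems on non-commutative analytic Toeplitz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kribs proved that non-unitary contractions in the non-commutative analytic Toeplitz algebra dilate to shifts, that words factor only in the obvious way over the unit ball, that this fails over the full algebra, and that weakly closed left ideals do not correspond to invariant subspaces. We give short proofs of all four results at full strength, starting from the definition of the algebra. The same method shows that a weakly closed left ideal is not determined by its invariant subspace, which answers a question of Kribs.

## 1. Statement and background

Let $1\le n\le\infty$, and let $\mathcal H$ be the Hilbert space with orthonormal basis the words in the letters $z_1,\dots,z_n$. We write vectors as formal series $x=\sum_w x_w w$. The empty word is the vector $1$, and its coefficient is $x_\emptyset$. Put
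$$L_wx=wx,\qquad L_ix=z_ix,\qquad R_ix=xz_i .$$
The algebra $\mathfrak L_n$ is the unital algebra generated by the $L_i$, closed in the weak operator topology (WOT).

For a WOT-closed left ideal $\mathcal I$ and a closed $\mathfrak L_n$-invariant subspace $\mathcal M$, put
$$\mu(\mathcal I)=\overline{\mathcal I\,1},\qquad \iota(\mathcal M)=\{J\in\mathfrak L_n: J1\in\mathcal M\}.$$
Davidson and Pitts [DP2] showed that the corresponding maps for *right* ideals and $R_i$-invariant subspaces are mutually inverse.

The following theorem collects the four main results of [K], as announced in its abstract.

**Main Theorem (Kribs).**

**(A)** *Let $L\in\mathfrak L_n$ be a non-unitary contraction. Then $L^{*k}\to0$ strongly, $L$ is completely non-unitary, and $L$ has an $H^\infty$ functional calculus. Its minimal isometric dilation is a unilateral shift, which has infinite multiplicity if $n\ge2$.*

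**(B)** *If $L_w=BC$ with contractions $B,C\in\mathfrak L_n$, then $B=\lambda L_u$ and $C=\bar\lambda L_v$, where $w=uv$ and $|\lambda|=1$.*

**(C)** *Let $L,X\in\mathfrak L_n$ be isometries with orthogonal ranges. Then $L=BA$ with $A,B\in\mathfrak L_n$ both non-invertible. For $n\ge2$ this applies to $L=L_w$ for every non-empty word $w$, and in particular to the generators.*

**(D)** *For $n\ge2$ there is a closed invariant subspace $\mathcal M\ne\{0\}$ with $\iota(\mathcal M)=\{0\}$.*

In the numbering of the arXiv version of [K], part (A) is Lemma 1.2, Theorems 1.3 and 1.10, and Corollaries 1.5 and 1.6. Parts (B), (C) and (D) are Theorems 2.1, 2.6 and 3.7.

### Previous proofs and what is new

The simplest previous proofs I know are those of [K]. Purity criteria covering the first assertion of (A) for $n=1$, and for many spaces of commuting variables, are given in Sarkar [S]. The new proofs compare with those of [K] as follows.

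| Part | Proof in [K] | Proof here |
|---|---|---|
| (A), $L^{*k}\to0$ | Binomial expansion and estimates | A finite triangular matrix |
| (A), multiplicity | Inner–outer factorization, an infinite-codimension theorem, Fredholm theory, and the essential-norm and inverse-closedness theorems of [DP1] | The rank inequality $1+nr\le r+1$ |
| (B) | Two cases, each with an induction, and an operator decomposition from [DP2] | One coefficient of the product |
| (C) | Boundary estimates for a logarithm, the functional calculus from (A), a weak-to-WOT continuity argument, and weak* approximation | Two norm-convergent binomial series |
| (D) | Fourier expansion, choice of a minimal word, and compression to an unbounded Toeplitz operator | One norm identity on explicit test vectors |

Several ingredients are borrowed.

- The shortest-word observation in (B) is the one Arias and Popescu use to show that there are no zero divisors [AP, Lemma 1.1].
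- The defect identity (3) is an operator form of the standard formula for the non-commutative de Branges–Rovnyak kernel; see [BBF].
- The shape of the factors in (C) and the type of subspace in (D) are Kribs's. In (C), the gain comes from choosing a function for which everything visibly converges in norm. In (D), whose original proof was already short, only the verification changes.
- The left–right asymmetry behind (C) and (D) appears in [AP, remark after Lemma 1.7].

We use no result of [K] and no structure theorem for $\mathfrak L_n$. Parts (B)–(D) use only elementary Hilbert space theory and the binomial series. Part (A) also uses two textbook facts [SF, Chapter I]:

1. A contraction $L$ on $\mathcal H$ has a minimal isometric dilation. This is an isometry $V$ on a space $\mathcal K\supseteq\mathcal H$ with $V^*|_{\mathcal H}=L^*$ and $\mathcal K=\bigvee_{k\ge0}V^k\mathcal H$.
2. An isometry $V$ with $V^{*k}\to0$ strongly is a unilateral shift, of multiplicity $\operatorname{rank}(I-VV^*)$.

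Section 7 proves one further statement, which to my knowledge is new: the map $\mu$ is not injective.

## 2. Symbols

Formal series multiply by the finite sums $(ax)_w=\sum_{uv=w}a_ux_v$.

Every $A\in\mathfrak L_n$ commutes with the $R_i$, because the generators do. Call $a=A1$ the *symbol* of $A$. Then
$$Ax=ax\quad(x\in\mathcal H),\qquad \sum_w|a_w|^2\le\|A\|^2. \tag{1}$$
Indeed, $Ax=ax$ holds for words $x$ by commutation, and each coefficient of either side is linear and continuous in $x$. In particular,
$$\|A\|\le1\ \text{ and }\ |a_u|=1\quad\Longrightarrow\quad A=a_uL_u. \tag{2}$$

## 3. Proof of (A)

Let $a$ be the symbol of $L$. Since $L$ is not unitary, (1) and (2) give $|a_\emptyset|<1$.

**Powers of the adjoint.** By (1),
$$L^*w=\sum_{uv=w}\bar a_u\,v.$$
So $L^*$ preserves the finite-dimensional span of the suffixes of $w$, and acts there by a triangular matrix with constant diagonal $\bar a_\emptyset$. Hence $L^{*k}w\to0$ for every word $w$. Since $\|L\|\le1$, we get $L^{*k}\to0$ strongly. In particular, $L$ has no unitary summand.

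**The dilation.** Let $V$ be the minimal isometric dilation. For $x\in\mathcal H$ and fixed $j$,
$$V^{*k}V^jx=L^{*(k-j)}x\to0\qquad(k\to\infty).$$
Thus $V^{*k}\to0$ strongly, and $V$ is a unilateral shift.

For $h\in H^\infty$, let $h(V)$ be multiplication by $h$ on the vector-valued Hardy space on which $V$ acts. Since $\mathcal H$ is $V^*$-invariant, $h\mapsto P_{\mathcal H}h(V)|_{\mathcal H}$ is a contractive, weak*-continuous homomorphism extending the polynomial calculus of $L$. This is the $H^\infty$ functional calculus.

**The multiplicity.** Put $D=I-LL^*$ and $Q=I-VV^*$. Since $QV=0$, the space $Q\mathcal H$ is dense in $Q\mathcal K$. Also $\|Qx\|^2=\langle Dx,x\rangle$ for $x\in\mathcal H$. So the multiplicity of $V$ is $r=\operatorname{rank}D$.

Let $P=I-\sum_iR_iR_i^*$, the projection onto $\mathbb C1$. (For $n=\infty$, the sums converge strongly.) Since $L$ commutes with the $R_i$, we have $\sum_iR_iDR_i^*=(I-P)-L(I-P)L^*$. That is,
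$$P+\sum_iR_iDR_i^*=D+LPL^*. \tag{3}$$

Suppose that $n\ge2$ and $r<\infty$. The left side of (3) is an orthogonal direct sum, so comparing ranks gives
$$1+nr\le r+1.$$
Hence $D=0$. Then (3) reads $P=LPL^*$, so $1=\langle LPL^*1,1\rangle=|a_\emptyset|^2$, a contradiction. ∎

## 4. Proof of (B)

The symbols $b,c$ of $B,C$ satisfy $bc=w$. Choose a shortest word $u$ with $b_u\ne0$ and a shortest word $v$ with $c_v\ne0$. Any other splitting of $uv$ has a shorter left part or a shorter right part. Therefore
$$(bc)_{uv}=b_uc_v\neq0.$$
It follows that $uv=w$ and $b_uc_v=1$. By (1), both coefficients have modulus at most $1$, so both have modulus $1$. By (2), $B=b_uL_u$ and $C=\bar b_uL_v$. ∎

## 5. Proof of (C)

Let $H^2$ be the space of power series $h=\sum_k h_kt^k$ with $\|h\|^2=\sum_k|h_k|^2<\infty$. Put
$$f=(1-t)^{-1/3},\qquad g=(1-t)^{1/3},\qquad p_N=N^{-1/2}(1+t+\dots+t^{N-1}).$$
Then $gf=1$ and $\|p_N\|=1$. Moreover,
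$$f\in H^2,\qquad \sum_k|g_k|<\infty,\qquad \|fp_N\|\to\infty. \tag{4}$$

The first two claims hold because, for $\alpha=\pm\frac13$, the $k$th coefficient of $(1-t)^\alpha$ is
$$\prod_{j=1}^k\Big(1-\frac{1+\alpha}{j}\Big)=O(k^{-1-\alpha}).$$
For the third, the $f_k$ are positive and $f(t)\to\infty$ as $t\uparrow1$, so $s_m=f_0+\dots+f_m\to\infty$. The first $N$ coefficients of $fp_N$ give $\|fp_N\|^2\ge(s_0^2+\dots+s_{N-1}^2)/N\to\infty$.

Now let $L$ and $X$ be as in (C). Since $L^*X=0$, the isometries $X^kL$, $k\ge0$, have pairwise orthogonal ranges. Hence for $h\in H^2$ the series
$$\Phi(h)=\sum_kh_kX^kL$$
converges in operator norm, and $\|\Phi(h)y\|=\|h\|\,\|y\|$ for all $y\in\mathcal H$. Define elements of $\mathfrak L_n$ by
$$A=\Phi(f),\qquad B=\sum_kg_kX^k.$$
From $X^k\Phi(h)=\Phi(t^kh)$ and $\sum|g_k|<\infty$ we get $B\Phi(h)=\Phi(gh)$. In particular,
$$BA=\Phi(1)=L.$$

Fix a unit vector $y$. Then $B$ sends $\Phi(fp_N)y$, whose norm tends to infinity, to the unit vector $\Phi(p_N)y$. So $B$ is not bounded below, and hence is not invertible. Nor is $A$ invertible, since otherwise $B=LA^{-1}$ would be bounded below.

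For $L=L_w$, take $X=L_j$, where $z_j$ is not the first letter of $w$. ∎

Since $B$ is not bounded below, it is not a product of isometries and invertible operators. So this factorization of $L_w$ does not come from a splitting of $w$, even up to invertible factors. The proof works unchanged in any norm-closed unital operator algebra containing $L$ and $X$.

## 6. Proof of (D)

Distinct pairs $(w,k)$ give distinct words $wz_2z_1^k$. Hence, for $y,y'\in\mathcal H$ and $h,h'\in H^2$,
$$\big\langle y\,z_2\,h(z_1),\ y'z_2\,h'(z_1)\big\rangle=\langle y,y'\rangle\,\langle h,h'\rangle. \tag{5}$$
With $f$ as in Section 5, put
$$\mathcal M=\{y\,z_2\,f(z_1):y\in\mathcal H\}.$$
This subspace is non-zero and closed by (5), and invariant by (1).

Suppose $J\in\mathfrak L_n$ has symbol $y\,z_2f(z_1)$. Applying $J$ to the unit vector $p_N(z_1)$ gives
$$\|J\|\ \ge\ \|y\,z_2\,(fp_N)(z_1)\|=\|y\|\,\|fp_N\|\qquad\text{for all }N.$$
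By (4), $y=0$, and so $J=0$. Thus $\iota(\mathcal M)=\{0\}$. ∎

This completes the proof of the Main Theorem.

## 7. The correspondence also fails in the other direction

Part (D) shows that $\mu\iota$ is not the identity. Kribs left open whether every WOT-closed left ideal lies in the range of $\iota$, or equivalently whether $\iota\mu$ is the identity [K, Remark 3.13]. Formulas (4) and (5) answer this as well.

**Proposition.** *For $n\ge2$ there is a WOT-closed left ideal $\mathcal I$ with $\mathcal I\subsetneq\iota\mu(\mathcal I)$. Consequently $\mu$ is not injective and $\iota$ is not surjective.*

*Proof.* By (4) and the uniform boundedness principle, there is $q\in H^2$ with $\sup_N|\langle fp_N,q\rangle|=\infty$. So $\psi(p)=\langle fp,q\rangle$ is a discontinuous linear functional on the polynomials with the $H^2$ norm. Its kernel is therefore dense. Put
$$\mathcal I=\{J\in\mathfrak L_n:\ \langle AJf(z_1),\,z_2q(z_1)\rangle=0\ \text{ for all }A\in\mathfrak L_n\}.$$
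This is a WOT-closed left ideal, and clearly $\mathcal I\subseteq\iota\mu(\mathcal I)$.

For a polynomial $p$, let $J_p=L_2\,p(L_1)$. If $A$ has symbol $a$, then (1) and (5) give
$$\langle AJ_pf(z_1),\,z_2q(z_1)\rangle=\langle a\,z_2\,(pf)(z_1),\,z_2q(z_1)\rangle=a_\emptyset\,\psi(p).$$
Thus $J_p\in\mathcal I$ if and only if $\psi(p)=0$. Since $\ker\psi$ is dense, $J_p1=z_2p(z_1)$ lies in $\mu(\mathcal I)$ for *every* polynomial $p$. Any $p$ with $\psi(p)\neq0$ therefore gives $J_p\in\iota\mu(\mathcal I)\setminus\mathcal I$.

The distinct ideals $\mathcal I$ and $\iota\mu(\mathcal I)$ have the same image under $\mu$. Finally, $\mathcal I=\iota(\mathcal N)$ would imply $\mu(\mathcal I)\subseteq\mathcal N$ and hence $\iota\mu(\mathcal I)\subseteq\mathcal I$, which is false. ∎

This does not settle the narrower question, raised in the same remark, of whether $\mu(\mathcal I)=\mathcal H$ forces $\mathcal I=\mathfrak L_n$.

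**Remark.** We have not reproved the secondary results of [K]. One of them, Theorem 2.3, needs an extra hypothesis as stated in the arXiv version. It asserts that an isometry with zero constant term is irreducible over the unit ball if, for some $i$, the word $z_i$ occurs in its symbol and no other word ending in $z_i$ does. The isometry
$$L_1\cdot\big(L_2-\tfrac12I\big)\big(I-\tfrac12L_2\big)^{-1}$$
satisfies this condition with $i=1$, yet it is a product of two non-scalar isometries. The Main Theorem is unaffected.
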